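\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\def\up{\uparrow}
\def\dwn{\downarrow}
\def\si{\sigma}
\def\ep{\epsilon}
\def\om{\omega}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\one{{\bf 1}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\bigskip\noindent}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\begin{document}
\noindent
{\Large\bf Uniqueness and continuity of charge order for the
electron-phonon interaction in infinite dimensions}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The half-filled Holstein model is analyzed in
infinite dimensions, with the impurity problem treated exactly. Its
free-energy functional is shown to become convex after a change of variables.
At every coupling, phonon frequency and positive temperature, the
two-sublattice solution of lowest free energy is unique up to exchange of the
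sublattices. The charge-density-wave transition is never first order, and it
is located exactly by the instability of the commensurate susceptibility. Any
first-order bipolaron transition of the normal state is hidden inside the
ordered phase. Order is proved to occur at low temperature for every nonzero
coupling, and the effective phonon potential is proved to have either one
well or two.

\head{1. Two-sublattice formalism}%
Electrons coupled to phonons form a charge-density wave (CDW) by Fermi-surface
nesting at weak coupling, and by the ordering of bipolarons at strong
coupling. No small parameter connects the two regimes. In infinite
dimensions~\cite{mv} the problem reduces to a self-consistent impurity
model~\cite{rmp}, which Freericks and Jarrell~\cite{fj} solved by quantum
Monte Carlo simulation at one phonon frequency. They located the transition
from the normal-state susceptibility, and they associated the crossover with a
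double well in the effective phonon potential.

A divergent susceptibility gives the true transition only if no first-order
transition comes first. This is a real concern, since the same equations have
coexisting normal solutions and a first-order bipolaron
transition~\cite{mhb,fuse}. Later studies of the ordered
phase~\cite{cdp,bauer}, of the branching of solutions~\cite{loon} and of the
phonon distribution~\cite{capone} are numerical or treat limiting cases.
Among rigorous results, solutions are known to exist when the impurity is
treated by iterated perturbation theory~\cite{ckp}. In finite dimensions,
order has been proved for static phonons~\cite{lm} and for the strongly
coupled Hubbard model~\cite{ms}. These works do not settle uniqueness or the
order of the transition. Here both questions are answered for the exact
infinite-dimensional equations at half filling. As in Ref.~\cite{fj}, those
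equations are taken as the definition of the model.

The hopping on the hypercubic lattice is $t^*/2\sqrt d$. With $t^*$ and the
phonon mass equal to one, the density of states is
$\rho(\ep)=e^{-\ep^2}/\sqrt\pi$. A site of sublattice $A$ has the Hamiltonian
\begin{equation}
H_{at}=(gx+h)(n_\up+n_\dwn-1)+U_c(n_\up-\tfrac12)(n_\dwn-\tfrac12)
+\tfrac12p^2+\tfrac12\Omega^2x^2 ,
\end{equation}
and the staggered field $h$ is reversed on sublattice $B$. The bipolaron
binding energy is $|U|=g^2/\Omega^2$. We assume throughout that
\begin{equation}
T=1/\beta>0,\quad \Omega>0,\quad h\ge0,\quad U_c\le0,\quad
V_0\equiv|U|-U_c/2>0 .
\label{par}
\end{equation}
The Holstein model is the case $U_c=0$. We consider the usual CDW solutions,
which are spin independent and have $G_B(i\om_n)=-G_A(-i\om_n)$.

\medskip\noindent{\it The impurity.}
Let $i=(n,\si)$ label a Matsubara frequency $\om_n=(2n+1)\pi T$ and a spin,
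and put $\bar n=-n-1$. Define
$c_i=\sqrt T\int_0^\beta e^{i\om_n\tau}c_\si(\tau)d\tau$, with the opposite
phase for $c_i^\dag$. For a hybridization function $z_i=\Delta_\si(i\om_n)$,
set
\begin{equation}
Z={\rm Tr}\Big[e^{-\beta H_{at}}T_\tau\exp\sum_iz_ic_ic_i^\dag\Big],\quad
\gamma_i=\partial_i\ln Z,\quad u_{ij}=\partial_i\partial_j\ln Z ,
\label{Z}
\end{equation}
where $\partial_i=\partial/\partial z_i$. Then $\gamma_i=-G(i\om_n)$, and $u$
is the local two-particle susceptibility. The self energy enters through
\begin{equation}
\zeta_n\equiv1/\gamma_n-z_n=-i\om_n+h+\Sigma(i\om_n).
\end{equation}
It is useful to let the $z_i$ be independent complex numbers, and to allow a
complex field $h_\si$ for each spin. We call $z$ {\it physical} if it is spin
independent and $z_{\bar n}=\bar z_n$.

Each term in the expansion of Eq.~(\ref{Z}) fixes a history of the Ising
variables $S_\si(\tau)=1-2n_\si(\tau)$. Integrating out the phonon gives this
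history the weight~\cite{wm}
\begin{equation}
\exp\Big[\frac{g^2}8\sum_{\si\si'}\iint K(\tau-\tau')S_\si(\tau)S_{\si'}(\tau')
-\frac{U_c}4\int S_\up S_\dwn+\frac12\sum_\si\int h_\si S_\si\Big],
\label{weight}
\end{equation}
up to a constant, where
$K(\tau)=\cosh[\Omega(\beta/2-|\tau|)]/[2\Omega\sinh(\beta\Omega/2)]>0$.
Since $\int_0^\beta|\Delta_\si(\tau)|d\tau\le\|z\|$, the $\ell^2$ norm, the
term of order $k$ is at most a constant times $(2\beta\|z\|)^k/k!$. Hence $Z$
is entire and of exponential type in $z\in\ell^2$ and $h_\si$, and it is
smooth in the other parameters. The $u_{ij}$ are Fourier coefficients of a
bounded function, so $u$ is compact. Reality of the atomic correlation
functions and particle-hole symmetry give
\begin{equation}
\overline{Z(z_n,h)}=Z(\bar z_{\bar n},\bar h)=Z(-\bar z_n,-\bar h).
\label{sym}
\end{equation}

The order parameter is $\Phi=\langle1-n_\up-n_\dwn\rangle=T\sum_i\gamma_i$,
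summed symmetrically. Let $B_\si=h+gx+U_c(n_{-\si}-\frac12)$ and
$d_i=-i\om_n+z_i$. The equations of motion give the $T$-matrix identity
\begin{equation}
d_i^2\gamma_i=d_i-\langle B_\si\rangle+Q_i,\qquad
\tfrac12\langle B_\up+B_\dwn\rangle=h+V_0\Phi ,
\label{eom}
\end{equation}
where $Q_i$ is the Fourier coefficient of the bounded function
$Q(\tau)=\langle T_\tau(B_\si c_\si)(\tau)(B_\si c_\si^\dag)(0)\rangle$. For
physical $z$ it follows that
\begin{equation}
\zeta_n+i\om_n\to h+V_0\Phi\qquad(|n|\to\infty).
\label{hartree}
\end{equation}

\medskip\noindent{\it The lattice.}
The self-consistency condition~\cite{rmp} is
$\gamma_n=\bar\zeta_n\int\rho(\ep)d\ep/(|\zeta_n|^2+\ep^2)$. For $s>0$ define
\begin{equation}
R(s)=\int\frac{s\rho(\ep)d\ep}{s^2+\ep^2}=\sqrt\pi e^{s^2}{\rm erfc}(s),\quad
D=\frac1R-s,\quad\kappa=\frac DR .
\end{equation}
From $R'=2sR-2$ one finds $2\kappa=(1/R)'$. The reciprocal Mills ratio $1/R$
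is strictly convex~\cite{sampford}. So $\kappa$ increases strictly from
$1/\pi$ to $1/2$, and $D$ decreases from $1/\sqrt\pi$ to $0$. A {\it solution}
is a physical $z\in\ell^2$ with $Z\ne0$ that satisfies
\begin{equation}
z_n=\zeta_nD(s_n)/s_n,\qquad s_n=|\zeta_n|>0 .
\label{sc}
\end{equation}
Equivalently, $\gamma_n=\bar z_n/\kappa_n$, where $\kappa_n=\kappa(s_n)$ and
$D(s_n)=|z_n|$. We write
\begin{equation}
z_n=m_n-ia_n,\qquad r_n=|z_n|^2 .
\end{equation}
A solution is {\it normal} if all $m_n$ vanish, and {\it ordered} otherwise.
Exchanging the sublattices at $h=0$ sends $m$ to $-m$.

The free energy per site of a solution~\cite{bm,rmp} is the value of
\begin{align}
&\beta F(z)=-\ln|Z(z)|+\sum_iW(r_i),\label{F}\\
&W\big(D(s)^2\big)=-\ln R(s)-\tfrac12\int\rho(\ep)\ln(s^2+\ep^2)d\ep .\nonumber
\end{align}
We regard $F$ as a functional of all physical $z\in\ell^2$ with $r_n<1/\pi$,
as has been done on the Bethe lattice~\cite{kotliar,moeller}. One has $W(0)=0$
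and $W'=1/2\kappa$. Thus $W$ is {\it strictly convex}, and the solutions are
the stationary points of $F$ with all $z_n\ne0$.

We call $z$ {\it causal} if $z_n=\int d\mu(\ep)/(i\om_n-\ep)$ for a positive
measure of mass at most $1/2$. The causal $z$ form a compact convex subset of
$\ell^2$, in which finite Anderson baths are dense. They inherit the standard
properties of such baths: $Z(z)\ge Z(0)>0$, a time-ordered average is bounded
by the product of the operator norms, and $-\Sigma$ is a Herglotz function
(see, e.g., Ref.~\cite{ckp}). The right side of Eq.~(\ref{sc}) is the
continued fraction
$\frac12/(\bar\zeta_n+\frac22/(\zeta_n+\frac32/(\bar\zeta_n+\cdots)))$, which
is then causal too. The usual iteration of Eq.~(\ref{sc}) therefore maps the
causal set continuously into itself, with $s_n\ge|\om_n|$.

\medskip\noindent{\it The susceptibility.}
In a normal solution, the bare susceptibility $\chi^0_n(X)$ depends on
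wavevector only through $X=\sum_j\cos q_j/d$. Eliminating the local vertex
from the Dyson equations of Ref.~\cite{fj} gives
\begin{equation}
\tilde\chi(X)=[1-u\,\kappa^X]^{-1}u,\qquad
\kappa^X_n=R(s_n)^{-2}-\chi_n^0(X)^{-1}.
\label{bse}
\end{equation}
At the zone corner $\chi^0_n(-1)=R(s_n)/s_n$, and $\kappa^X_n$ reduces to
$\kappa_n$. The CDW instability is therefore at $\lambda=1$, where $\lambda$
is the largest eigenvalue of $\kappa^{1/2}u\kappa^{1/2}$.

\head{2. Lee-Yang method}%
The weight in Eq.~(\ref{weight}) is that of an Ising ferromagnet, which
restricts the zeros of $Z$. For a finite complex measure $e$ on $[0,\beta)$
and either spin, define inside time-ordered products
\begin{equation}
O_e=\iint c_\si(\tau)c_\si^\dag(\tau')\,d\bar e(\tau)\,de(\tau'),
\end{equation}
with equal-time products antisymmetrized. The choice
$e_n=\sqrt Te^{-i\om_n\tau}d\tau$ gives $c_ic_i^\dag$, and the choice
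$e=\delta_\tau$ gives $S_\si(\tau)/2$.

\stmt{Lemma 1.}{For any finite family $e_l$, the function
${\rm Tr}[e^{-\beta H_{at}}T_\tau\prod_l(1+y_lO_{e_l})]$ has no zeros when all
$\re y_l>0$ and $\re h_\si>0$. It is conjugated by
$(y,h)\to(-\bar y,-\bar h)$.}

\noindent The proof is in Appendix A. A Lee-Yang theorem for fermion
Hamiltonians, including the Hubbard model, was proved by Rayudu {\it et
al.}~\cite{rayudu}, and Mishra and Senthilkumar~\cite{ms} derived a
susceptibility inequality from a related property. Lemma 1 is the version
needed here, with a retarded interaction and with sources that are nonlocal in
time.

Since $\exp(z_ic_ic_i^\dag)=1+z_ic_ic_i^\dag$ under time ordering, the $z_i$
are among the allowed sources. Freeze some variables in the closed right
half-plane, with $z\in\ell^2$. By truncation and Hurwitz's theorem, $Z$ is then
either identically zero in the remaining (finitely many) variables, or free of
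zeros in their open half-planes. In particular $Z\ne0$ when all $\re z_i>0$ and
$\re h_\si>0$, because a sufficiently far tail of $z$ leaves $Z$ close to
$Z(0)\neq0$.

Now $Z$ is affine in each source, and its root has nonpositive real part. So
at every point of the closed half-planes where $Z\ne0$,
\begin{equation}
\re\langle O_e\rangle\ge0,\qquad\re\gamma_i\ge0,\qquad\re\zeta_i\ge0 .
\label{pos}
\end{equation}
Suppose $\re\langle O_e\rangle=0$ at such a point. Then this real part cannot
decrease when the source of another $O_f$ moves in any direction of the right
half-plane, so the connected correlation is real and nonnegative. In a normal
solution at $h=0$ every $\langle O_e\rangle$ is imaginary, and hence
\begin{equation}
\langle O_e;O_f\rangle\ge0,\qquad\hbox{in particular }u_{ij}\ge0 .
\label{upos}
\end{equation}

The functional $F$ cannot be convex in $z$, since it has two minima in the
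ordered phase. The key observation is that it is convex in $(a,r)$.

\stmt{Lemma 2.}{(a) $F(a,m)\ge F(a,|m|)$. (b) On the set where all $m_n\ge0$,
parametrized by $a_n^2\le r_n<1/\pi$, the functions $-\ln|Z|$ and $F$ are
convex in $(a,r)$.}

\noindent{\it Proof.} By continuity it suffices to treat finitely many
frequencies.

(a) At fixed $a$, $Z$ is a real polynomial in the $m_n$ with no zeros for
$\re m_n>0$. Its coefficients then all have one sign (compare
Ref.~\cite{cosw}). Indeed, by the Gauss-Lucas theorem each partial derivative
is zero or is again such a polynomial, with the same sign for positive $m$.
Iterating and letting $m\to0$ proves the claim, and so
$|Z(a,m)|\le|Z(a,|m|)|$.

(b) We may assume that all $m_i>0$. By Eq.~(\ref{pos}), $\gamma_i$ maps a
product of right half-planes into the closed right half-plane. Apply the
Schwarz-Pick lemma to $\gamma_i$ on the disk
$z_j(w)=-ia_j+m_j(1+\xi_jw)/(1-\xi_jw)$, $|w|<1$, and optimize over the phases
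$\xi_j$. This gives
\begin{equation}
\sum_j|u_{ij}|m_j\le\re\gamma_i .
\label{sp}
\end{equation}
Along a straight line in $(a,r)$ one has $\ddot a_i=\ddot r_i=0$, and hence
$\ddot z_i=-|\dot z_i|^2/m_i$. Using
$2|\dot z_i\dot z_j|\le|\dot z_i|^2m_j/m_i+|\dot z_j|^2m_i/m_j$, we obtain
\begin{align}
\frac{d^2}{dt^2}\ln|Z|&=\re\Big[\sum_{ij}u_{ij}\dot z_i\dot z_j
+\sum_i\gamma_i\ddot z_i\Big]\nonumber\\
&\le\sum_i\frac{|\dot z_i|^2}{m_i}\Big[\sum_j|u_{ij}|m_j-\re\gamma_i\Big]\le0 .
\end{align}
Since $W$ is convex, so is $F$. \hfill$\Box$

\medskip
For positive real arguments, part (b) is a form of the fractional
log-concavity of Alimohammadi {\it et al.}~\cite{aasv}, who also bound row
sums of a correlation matrix by complex analysis. The extension to complex
arguments, in the variables $(a,r)$, is what matches the lattice term in
Eq.~(\ref{F}).

\stmt{Lemma 3.}{Let $z$ be a solution with all $m_n\ge0$. If it is ordered, or
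if $h>0$, then all $m_n>0$.}

\noindent{\it Proof.} By Eq.~(\ref{sc}), $m_n$, $\re\zeta_n$ and
$\re\gamma_n$ are positive multiples of one another. Hence $h+V_0\Phi>0$, and
by Eq.~(\ref{hartree}) only finitely many $m_n$ vanish. Suppose $m_i=0$. If
$m_k>0$, then $\re\gamma_i$ has an interior minimum as a function of $z_k$, so
$u_{ik}=0$. Differentiate Eq.~(\ref{eom}) for $\gamma_k$ with respect to $z_i$
and let $k\to\infty$ for each spin. This gives
$\partial_i\Phi=T\sum_ju_{ij}=0$. But every $u_{ij}\ge0$, by the argument
before Eq.~(\ref{upos}), and $u_{ii}=-\gamma_i^2>0$. This is a contradiction.
\hfill$\Box$

\head{3. Results}%
The first result identifies the equilibrium solution.

\stmt{Theorem 1.}{The following hold for all parameters in Eq.~(\ref{par}).

(a) $F$ has exactly one global minimizer $z^*$ with all $m_n\ge0$, and it is a
causal solution. The only other global minimizer is its image under $m\to-m$,
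when $h=0$.

(b) Every ordered solution with all $m_n\ge0$ equals $z^*$.

(c) At $h=0$, a normal solution equals $z^*$ if and only if its
$\lambda\le1$.

(d) $z^*$ and $\Phi$ are continuous in $(T,g,\Omega,U_c,h)$, and $F(z^*)$ is
continuously differentiable. At $h=0$, $\lambda=1$ on the boundary of the
ordered region.}

\noindent{\it Proof. Minimality.} Let $z$ be a solution with all $m_n>0$, and
let $z'$ have $m'\ge0$ and differ from $z$ at finitely many frequencies. On the
segment from $z$ to $z'$ in $(a,r)$, $F$ is convex with zero initial slope, so
$F(z')\ge F(z)$. By density and Lemma 2(a), $z$ is a global minimizer.

{\it Existence.} By Eq.~(\ref{pos}), the iteration preserves the compact convex
set of causal $z$ with $m\ge0$. Schauder's theorem gives a solution in this
set. For $h>0$ it is a minimizer, by Lemma 3 and the previous step. A limit
point as $h\to0$ is a causal solution and a minimizer at $h=0$. Call this
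solution $z^*$.

{\it Uniqueness.} Let $z'$ be another minimizer with $m'\ge0$. Every point
$z(t)$ of the segment from $z^*$ to $z'$ is a minimizer. Strict convexity of
$W$ makes each $r_n$ constant along it. So every $z(t)$ is a solution, with the
same $s_n$ and $\kappa_n$. By Eq.~(\ref{sc}), $\im\zeta_n(t)$ is affine in $t$,
and therefore
\begin{align}
[\re\zeta_n(t)]^2={}&(1-t)[\re\zeta_n(0)]^2+t[\re\zeta_n(1)]^2\nonumber\\
&+t(1-t)[\im\zeta_n(1)-\im\zeta_n(0)]^2 .
\end{align}
By Eq.~(\ref{hartree}) the last term vanishes as $n\to\infty$. It follows that
\begin{equation}
[h+V_0\Phi(t)]^2=\Big[h+V_0T\sum_im_i(t)/\kappa_i\Big]^2
\label{affine}
\end{equation}
is affine in $t$. Each $m_i(t)^2=r_i-a_i(t)^2$ is concave, and square roots
and geometric means of nonnegative concave functions are concave. So every term
in the expanded right side is concave, and the term $m_i^2$ is strictly concave
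unless $a_i$ is constant. Hence all $a_i$ are constant and $z'=z^*$.

If a minimizer has arbitrary signs, Lemma 2(a) gives $a=a^*$ and $|m|=m^*$.
It is a solution with $|\re\zeta_n|=\re\zeta_n^*$, so
$|h+V_0\Phi|=h+V_0\Phi^*$. Since $\Phi=T\sum_im_i/\kappa_i$, either $m=m^*$, or
$h=0$ and $m=-m^*$. This proves (a), and with Lemma 3 it proves (b).

{\it Criterion.} At a normal solution, the Hessian of $\beta F$ in $m$ is
$\kappa^{-1}-u$. By Eq.~(\ref{upos}), the eigenvector belonging to $\lambda$
can be chosen nonnegative, even in frequency and spin independent. So the
solution is not a minimum if $\lambda>1$. If $\lambda\le1$, take $z'$ as in the
first step. On the segment to $z'$ one has $m_n(t)=\sqrt t\,[\eta_n+O(t)]$,
where $\eta_n^2=m_n'^2+(a_n'-a_n)^2$. The initial slope of $\beta F$ is thus
$\frac12\eta\cdot(\kappa^{-1}-u)\eta\ge0$. Convexity again makes the solution a
global minimizer, which proves (c).

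{\it Continuity.} The bound $|z_n^*|\le D(|\om_n|)\le1/(2|\om_n|)$ confines
$z^*$ to a compact set, locally uniformly in the parameters. A limit of
minimizers is a minimizer, so uniqueness implies continuity. The derivatives of
$F(z^*)$ equal the partial derivatives of $F$ at fixed $z=z^*$, and they too are
continuous. Finally, let ordered minimizers approach a normal one. They obey
$m/\kappa=\re\gamma(a,m)$, while $\re\gamma(a,0)=0$. Thus
$(\kappa^{-1}-u)m=o(\|m\|)$, with $\kappa$ and $u$ taken at the limit point.
This gives $\lambda\ge1$ there, and (c) gives equality. \hfill$\Box$

\medskip
The order parameter therefore never jumps, and there is no latent heat. The
susceptibility criterion of Ref.~\cite{fj}, applied to the normal solution of
lowest free energy, gives the exact phase boundary from the adiabatic to the
antiadiabatic regime. A converged ordered solution with $m\ge0$ is
automatically the equilibrium one, so no annealing or comparison of free
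energies is needed.

\stmt{Corollary 1.}{At $h=0$, at most one normal solution has $\lambda\le1$.
If two different normal solutions share the lowest normal free energy, then
$z^*$ is ordered at that point and in a neighborhood of it.}

\noindent This follows at once from (a), (c) and (d). It places the first-order
bipolaron line inside the CDW phase for every $\Omega$. At $g=0$, a
particle-hole transformation of one spin reverses $U_c$ and turns the CDW into
collinear N\'eel order. So the N\'eel transition of the half-filled repulsive
Hubbard model in infinite dimensions is also continuous at every coupling, and
the first-order Mott line lies inside the ordered phase.

\stmt{Corollary 2.}{If $z^*$ is normal, Eq.~(\ref{bse}) has no singularity for
$|X|<1$. No incommensurate instability precedes the commensurate one.}

\noindent{\it Proof.} The band energies at ${\bf k}$ and ${\bf k+q}$ are
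Gaussian with correlation $X$. Expand $1/(is_n-\ep)$ in normalized Hermite
polynomials. The coefficients $f_l$ are imaginary for even $l$ and real for odd
$l$, so Mehler's formula gives
\begin{equation}
\chi^0_n(X)=\sum_{l\ge0}|f_l|^2(-X)^l\equiv R(s_n)^2[1+L_n(X)],\quad
|L_n(X)|\le|X|L_n(-1).
\end{equation}
Let $u'=u-R^2$ be the off-diagonal part of $u$. Then
$\tilde\chi=(1+L)[1-u'LR^{-2}]^{-1}u$. The condition $\lambda\le1$ reads
$u'\le R^2/L(-1)$ as quadratic forms. Since $u'$ has nonnegative entries, the
spectral radius of $u'L(X)R^{-2}$ is at most $|X|$. \hfill$\Box$

\medskip
The next result shows that a transition always occurs. Quantum fluctuations of
the lattice do not produce a critical coupling.

\stmt{Theorem 2.}{Let $h=0$ and $g\ne0$. Then $z^*$ is normal for $T\ge t^*$.
For every $\Omega$ and $U_c\le0$ there is a $T_0>0$ such that $z^*$ is ordered,
with $\Phi>0$, for all $T<T_0$.}

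\noindent{\it Proof.} The iteration preserves $m=0$, so a causal normal
solution exists. For even, spin-independent $m$, the quantity
$\sum_im_ic_ic_i^\dag$ has zero mean, and its second moment is at most
$(2\beta\|m_\up\|)^2=2\beta^2\|m\|^2$. With $\kappa\le1/2$ this gives
$\lambda\le\beta^2$. Appendix B shows that every causal normal solution has
$\lambda>1$ at low temperature. Both statements now follow from Theorem 1(c).
\hfill$\Box$

\medskip
We turn to the crossover. As in Ref.~\cite{fj}, the effective potential is
defined by the distribution $P(x)\propto\exp[-\beta V_{eff}(x)]$ of the phonon
coordinate at one time.

\stmt{Theorem 3.}{Let $h=0$ and $g\ne0$. For every causal normal solution there
is a nonempty sequence $x_j>0$, with $\sum_jx_j^{-2}<\infty$, such that
\begin{equation}
\beta[V_{eff}(x)-V_{eff}(0)]=\frac{x^2}{2K(0)}
-\sum_j\ln\Big(1+\frac{x^2}{x_j^2}\Big).
\label{veff}
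\end{equation}
Thus $V_{eff}$ is strictly convex in $x^2$. It has a single well if
$V_{eff}''(0)\ge0$, and exactly two wells otherwise.}

\noindent{\it Proof.} Conditioned on $x(0)=x$, the free phonon has mean
$xK(\tau)/K(0)$. Its covariance is
$\sinh(\Omega\tau_<)\sinh[\Omega(\beta-\tau_>)]/(\Omega\sinh\beta\Omega)\ge0$.
Hence $P(x)\propto e^{-x^2/2K(0)}\Psi(x)$, where $\Psi$ is $Z$ with this kernel
and with the field $h(\tau)=gxK(\tau)/K(0)$ in Eq.~(\ref{weight}). The function
$\Psi$ is entire of exponential type, and it is even by Eq.~(\ref{sym}).

For real $x$, all terms in its expansion are nonnegative, as one sees by
mapping a finite bath onto a chain~\cite{yoo}. Comparison with the zeroth-order
term shows that $\Psi(0)>0$ and that $\Psi$ is unbounded. Appendix A applies to
any nonnegative kernel and positive field profile, so all zeros of $\Psi$ are
imaginary. Hadamard's theorem gives $\Psi(x)=\Psi(0)\prod_j(1+x^2/x_j^2)$,
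which is Eq.~(\ref{veff}). Finally,
$\beta V_{eff}'(x)/x=1/K(0)-\sum_j2/(x_j^2+x^2)$ increases strictly with $|x|$
to a positive limit. \hfill$\Box$

\medskip
The single, flat and double wells found at four couplings in Ref.~\cite{fj} are
thus the only possible shapes. The singly occupied states never produce a third
well at $x=0$, and the quartic coefficient is always positive.

Lemma 1 relies on particle-hole symmetry and on $U_c\le0$. The doped system,
solutions with superconducting order, and the case $U_c>0$ with $g\ne0$ are
not covered. In the last case, discontinuous transitions are in fact found
numerically in the ground state~\cite{bauer}. We have also not excluded
reentrance between $T_0$ and $t^*$, although Theorem 1 applies to every
transition there.

\head{Appendix A. Derivation of the Lee-Yang lemma}%
Begin with electrons whose Hamiltonian vanishes. Then
$\langle T_\tau c(\tau)c^\dag(\tau')\rangle_0=\frac12{\rm sgn}(\tau-\tau')$,
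and Wick's theorem gives
\begin{align}
&\Big\langle T_\tau\prod_l(1+y_lO_{e_l})\Big\rangle_0=\det(1+{\cal A}Y),
\qquad Y={\rm diag}(y_l),\label{det}\\
&{\cal A}_{lk}=\tfrac12\delta_{\si_l\si_k}\iint{\rm sgn}(\tau-\tau')\,
d\bar e_l(\tau)\,de_k(\tau').\nonumber
\end{align}
The matrix ${\cal A}$ is anti-Hermitian. If all $\re y_l>0$, then
$Y^{-1}+{\cal A}$ has a positive definite Hermitian part, so the determinant is
nonzero. The determinant is also conjugated by $y\to-\bar y$.

Choose time slices of spacing $\Delta\tau$ that avoid the point masses of the
$e_l$. Let $S_p$ run over the Ising variables of both spins on these slices.
Let $w(S)$ be the left side of Eq.~(\ref{det}) with projectors onto the values
$S_p$ inserted. We have
\begin{equation}
\xi^{(1-S)/2}=\frac{1+\xi}2\Big[1+\frac{1-\xi}{1+\xi}S\Big],
\end{equation}
and for $|\xi|<1$ the bracket is one more factor of the type allowed in
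Eq.~(\ref{det}). Hence $\sum_Sw(S)\prod_p\xi_p^{(1-S_p)/2}$ has no zeros in the
open unit polydisk.

By the circle theorem~\cite{ly}, the same is true with $w(S)$ replaced by
$\exp\sum_{pq}J_{pq}S_pS_q$, for any $J_{pq}\ge0$. If two multi-affine
polynomials have no zeros in the open unit polydisk, neither does their
coefficientwise product (Asano contraction; Ref.~\cite{bb}, Theorem 8.5).
Choose $J$ to be the Riemann sum for Eq.~(\ref{weight}), and put
$\xi_p=e^{-h_\si\Delta\tau}$. It follows that the discretized trace is nonzero.

Each history has a bounded number of jumps, so the discretized traces converge
locally uniformly as $\Delta\tau\to0$. The limit is positive for $y=0$ and real
$h$, so by Hurwitz's theorem it has no zeros. The conjugation symmetry survives
because the interaction is even in $S$. \hfill$\Box$

\head{Appendix B. Derivation of the low-temperature instability}%
Let $h=0$ and $T\le1$, and let $z$ be a causal normal solution with
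$\lambda\le1$. We show that $T$ is bounded below. Positive constants $c$ and
$C$ depend only on $g$, $\Omega$ and $U_c$. Write
\begin{equation}
b_k=\om_k+a_k,\quad\gamma_k=ip_k=i\frac{a_k}{\kappa_k},\quad
\alpha_k=\frac{a_k}{\om_k}=\int\frac{d\mu(\ep)}{\om_k^2+\ep^2}.
\end{equation}
The operator $A=\kappa^{-1}-u$ is positive semidefinite. Since $u$ has
nonnegative entries, $\|u\|\le\pi$. Inequalities between vectors are meant
entrywise, and $\one$ is the vector of ones, so that
$T\one\cdot u\one=\partial\Phi/\partial h$ is finite. For an integer $N\ge1$
and $\nu=2\pi TN$, the Cauchy-Schwarz inequality gives
\begin{equation}
|a_{k+N}-a_k|\le\nu\sqrt{\alpha_k\alpha_{k+N}},\quad
|b_{k+N}-b_k|\le\nu\sqrt{(1+\alpha_k)(1+\alpha_{k+N})}.
\label{cs}
\end{equation}
We also use gauge invariance. Let $\phi(\beta)-\phi(0)$ be a multiple of
$2\pi$. Multiplying $c_\si(\tau)$ by $e^{i\phi(\tau)}$ and $c_\si^\dag(\tau)$
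by $e^{-i\phi(\tau)}$ multiplies each history by $\exp(i\int\dot\phi\,n_\si)$.

The first three steps show that stability bounds $T\sum_i\alpha_i$. The fourth
shows that this sum grows at least as $\ln\beta$.

\medskip\noindent{\it Step 1. A Ward inequality.} We claim that
\begin{equation}
A\alpha\le u\one .
\label{ward}
\end{equation}
Fix a spin and $n\ge0$. Take $N=2n+1$, so that $\nu=2\om_n$, and let
$v_k=\langle c_kc^\dag_{k+N};c_nc^\dag_{\bar n}\rangle$. Gauge invariance to
first order in $\phi\propto e^{-i\nu\tau}$ gives the impurity Ward
identity~\cite{hafermann}
\begin{equation}
\sum_k(b_{k+N}-b_k)v_k=-2p_n .
\label{wi}
\end{equation}
Apply Eq.~(\ref{upos}) with $f=e_n+e_{\bar n}$ and a finite sum
$e=\sum_k\xi_ke_k$. By frequency conservation,
\begin{equation}
0\le\sum_k|\xi_k|^2(u_{kn}+u_{k\bar n})+2\re\sum_k\bar\xi_k\xi_{k+N}v_k .
\end{equation}
Take $|\xi_k|^2=1+\alpha_k$. Along each chain $k,k+N,\dots$ the phases can be
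chosen successively to make every term of the last sum nonpositive. Remove the
cutoff and use $u_{k\bar n}=u_{\bar kn}$ to obtain
\begin{equation}
\sum_k\sqrt{(1+\alpha_k)(1+\alpha_{k+N})}\,|v_k|\le[u(\one+\alpha)]_n .
\end{equation}
With Eqs.~(\ref{cs}) and (\ref{wi}) this gives
$\alpha_n/\kappa_n=p_n/\om_n\le[u(\one+\alpha)]_n$, which is Eq.~(\ref{ward}).

\medskip\noindent{\it Step 2. A lower bound on the vertex.} Let
$q_k=q(\om_k/\Lambda)$, where $0\le q\le1$ is a fixed smooth, even, nonzero
function supported where the argument has modulus between 1 and 2. We claim
that, for some $\Lambda$ independent of $T$,
\begin{equation}
uq\ge c\,u\one .
\label{vertex}
\end{equation}

Fix $j$ and put $\delta=T(u\one)_j$. We first show that
$|\partial_jQ(\tau)|\le C\delta$. Given the history, $x(\tau)$ is Gaussian, with
mean linear in $S$ and with covariance $K\le C$. So $Q(\tau)$ is a
superposition, of total weight at most $C$, of averages of $c(\tau)c^\dag(0)$
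multiplied by at most two factors $S$. By polarization, $c(\tau)c^\dag(0)$ is a
combination of the four $O_e$ with $e=\delta_\tau+i^k\delta_0$. It therefore
suffices to bound the coefficients of $\partial_j{\cal P}$, where
${\cal P}(y)=\langle T_\tau\prod_{l=1}^3(1+y_lO_l)\rangle$ and each $O_l$ is of
this form or is some $S/2$. Expanding in frequency and using Eq.~(\ref{upos})
gives $0\le\partial_j\langle O_l\rangle\le4\delta$.

The coefficients of ${\cal P}$ are bounded, so $|{\cal P}-1|\le1/2$ when all
$|y_l|\le y_0$, an absolute constant. For $\xi\in\{0,1\}^3$, let
$f(t)=\partial_j\ln{\cal P}(t\xi)$. This function is analytic for $|t|<y_0$ and
vanishes at $t=0$. By Lemma 1 it is imaginary for imaginary $t$ and has
$\re f\ge0$ for $\re t>0$. Rogosinski's bound for typically real
functions~\cite{rog} states that its $k$th Taylor coefficient is at most
$ky_0^{1-k}f'(0)$ in modulus. Here $f'(0)\le12\delta$. Thus
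$|\partial_j{\cal P}|\le C\delta$ at the eight points $y_0\xi/2$, and these
values determine all its coefficients.

Now differentiate Eq.~(\ref{eom}):
\begin{equation}
b_i^2u_{ij}=\partial_j\langle B_\si\rangle-\partial_jQ_i
+\delta_{ij}(2b_ip_i-1).
\end{equation}
Equation (\ref{eom}) and the spectral representation of $Q$ give
$|b_i(1-b_ip_i)|=|Q_i|\le\langle B_\si^2\rangle/|\om_i|\le C/|\om_i|$. So the
last term is nonnegative on the support of $q$ when $\Lambda$ is large. By
Poisson summation, $\int_0^\beta|T\sum_kq_ke^{i\om_k\tau}|d\tau\le C$ uniformly
in $\Lambda$ and $T$. Multiplying by $Tq_i$ and summing over $i$ gives
\begin{equation}
T\sum_iq_ib_i^2u_{ij}\ge(cV_0\Lambda-C)\,\delta .
\end{equation}
Since $|b_i|\le2\Lambda+1$ on the support, a large fixed $\Lambda$ proves
Eq.~(\ref{vertex}).

\medskip\noindent{\it Step 3. Consequences of stability.} Equation
(\ref{vertex}), together with $\|u\|\le\pi$ and $T\|q\|^2\le C$, gives
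\begin{equation}
T\|u\one\|^2\le C,\qquad T\one\cdot u\one\le c^{-2}Tq\cdot uq\le C .
\label{loc}
\end{equation}
Let $I=T\alpha\cdot u\one$. Equation (\ref{ward}) gives
$T\alpha\cdot A\alpha\le I$, and Eq.~(\ref{vertex}) gives
$Tq\cdot A\alpha\le C-cI$. Also $Tq\cdot Aq\le C$. The Cauchy-Schwarz
inequality for $A$ yields $cI-C\le\sqrt{CI}$, so $I\le C$. Summing
Eq.~(\ref{ward}) over its entries, we find
\begin{equation}
2T\sum_i\alpha_i\le I+T\one\cdot u\one\le C .
\label{upper}
\end{equation}

\medskip\noindent{\it Step 4. Counting zeros.} Fix a branch of $\ln Z$ on the
convex domain $\re z_i>0$, $\re h_\si>0$. It extends continuously to the
boundary points where $Z\ne0$. For a real sequence $y_i=y^0_\si+\tilde y_i$
with $\tilde y\in\ell^2$, let $\theta(y)$ be the phase of $Z$ at hybridization
$z+i\tilde y$ and field $h_\si=iy^0_\si$, normalized by $\theta(0)=0$. Because
$\re\gamma_i\ge0$ in the domain, $\theta$ is nondecreasing in $y$.

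Now take the gauge transformation $\phi=\nu\tau$ for spin up. It shows that
replacing $z_{k\up}$ by $z_{k-N,\up}$, and $h_\up$ by $h_\up+i\nu$, multiplies
$Z$ by $(-1)^N$. The change in $\ln Z$ is constant on the domain. It equals
$i\pi N$, since $Z\propto e^{\beta h_\up/2}$ as $z\to0$ and $h_\up\to+\infty$.
Hence $\theta=\pi N$ at $y_{k\up}=\nu+a_k-a_{k-N}$, $y_{k\dwn}=0$.

This sequence is dominated by the even sequence $y=\nu\one+\tilde y$, where
$\tilde y_k=|a_{k+N}-a_k|+|a_k-a_{k-N}|$ for both spins. The function
$\psi(t)=Z(z+t\tilde y,h=t\nu)$ is even and of exponential type, and by Lemma 1
its zeros are imaginary. So $\psi(t)=\psi(0)\prod_j(1+t^2/t_j^2)$ with $t_j>0$.
For $t>1$ different from all $t_j$, monotonicity gives
$\pi\,\#\{t_j<t\}=\theta(ty)\ge\pi N$. At least $N$ of the $t_j$ therefore lie
in $(0,1]$. By Eq.~(\ref{loc}),
\begin{equation}
\frac{\beta\nu}\pi=2N\le\sum_j\frac2{t_j^2}=y\cdot uy
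\le C(\beta\nu^2+\|\tilde y\|^2).
\end{equation}
Thus $T\|\tilde y\|^2\ge c\nu$ whenever $\nu$ is below a constant $\nu_0$.

To bound $\|\tilde y\|$, use Eq.~(\ref{cs}) when $|\om_k|$ and $|\om_{k+N}|$
both exceed $\nu$. Otherwise both are at most $2\nu$, and we use the triangle
inequality. The result is
\begin{equation}
c\le T\sum_ka_k^2\min(1/\nu,\ \nu/\om_k^2).
\end{equation}
Sum this over $N=1,2,4,\dots$ with $\nu\le\nu_0$. The minima add up to at most
$4/|\om_k|$, and $a_k^2/|\om_k|\le\alpha_k$ because $|a_k|<1$. With
Eq.~(\ref{upper}) we obtain
\begin{equation}
c\log_2\frac{\nu_0}{2\pi T}\le4T\sum_k\alpha_k\le C .
\end{equation}
Hence $T\ge T_0$ for some $T_0(g,\Omega,U_c)>0$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{mv} W. Metzner and D. Vollhardt, Phys. Rev. Lett. {\bf 62}, 324
(1989).
\bibitem{rmp} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod.
Phys. {\bf 68}, 13 (1996).
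\bibitem{fj} J. K. Freericks and M. Jarrell, {\it Simulation of the
electron-phonon interaction in infinite dimensions}, arXiv preprint (March
1994); see also J. K. Freericks, M. Jarrell and D. J. Scalapino, Phys. Rev. B
{\bf 48}, 6302 (1993).
\bibitem{mhb} D. Meyer, A. C. Hewson and R. Bulla, Phys. Rev. Lett. {\bf 89},
196401 (2002).
\bibitem{fuse} T. Fuse and Y. \=Ono, arXiv:1005.0257.
\bibitem{cdp} S. Ciuchi and F. de Pasquale, Phys. Rev. B {\bf 59}, 5431 (1999).
\bibitem{bauer} J. Bauer and A. C. Hewson, arXiv:1004.3677.
\bibitem{loon} E. G. C. P. van Loon, arXiv:2401.04042.
\bibitem{capone} M. Capone and S. Ciuchi, Phys. Rev. Lett. {\bf 91}, 186405
(2003).
\bibitem{ckp} \'E. Canc\`es, A. Kirsch and S. Perrin-Roussel, {\it A
mathematical analysis of IPT-DMFT}, arXiv:2406.03384.
\bibitem{lm} J. L. Lebowitz and N. Macris, J. Stat. Phys. {\bf 76}, 91 (1994).
\bibitem{ms} A. Mishra and A. Senthilkumar, {\it N\'eel order at strong
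coupling in the half-filled Hubbard model}, arXiv:2612.23527.
\bibitem{wm} P. Werner and A. J. Millis, Phys. Rev. Lett. {\bf 99}, 146404
(2007).
\bibitem{sampford} M. R. Sampford, Ann. Math. Statist. {\bf 24}, 130 (1953).
\bibitem{bm} U. Brandt and C. Mielsch, Z. Phys. B {\bf 82}, 37 (1991).
\bibitem{kotliar} G. Kotliar, Eur. Phys. J. B {\bf 11}, 27 (1999).
\bibitem{moeller} G. Moeller, V. Dobrosavljevi\'c and A. E. Ruckenstein, Phys.
Rev. B {\bf 59}, 6846 (1999).
\bibitem{rayudu} C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, {\it Lee-Yang
theorem for fermions}, arXiv:2609.23942.
\bibitem{cosw} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv.
Appl. Math. {\bf 32}, 88 (2004).
\bibitem{aasv} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong,
arXiv:2102.02708.
\bibitem{yoo} J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U.
Baranger, J. Phys. A {\bf 38}, 10307 (2005).
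\bibitem{ly} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
\bibitem{bb} J. Borcea and P. Br\"and\'en, arXiv:0809.3087. The composition
theorem is due to Hinkkanen.
\bibitem{hafermann} H. Hafermann, E. G. C. P. van Loon, M. I. Katsnelson, A. I.
Lichtenstein and O. Parcollet, Phys. Rev. B {\bf 90}, 235105 (2014).
\bibitem{rog} W. Rogosinski, Math. Z. {\bf 35}, 93 (1932).
\end{thebibliography}
\end{document}
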